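# A short proof of the logarithmic Sobolev inequality on minimal submanifolds of spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pham's logarithmic Sobolev inequality for closed minimal submanifolds of the unit sphere, including its equality case. One Gaussian integral gives an inequality valid for every smooth function, and we apply it to the logarithm of a first eigenfunction. The argument is the same in every codimension. It also gives the optimal volume constant $|\mathbb S^n|$ in every codimension and a smaller coefficient in front of the gradient term.

## 1. Introduction

Let $n,m\ge1$. Throughout, $\Sigma$ is a closed $n$-dimensional minimal submanifold of $\mathbb S^{n+m}\subset\mathbb R^{n+m+1}$, not necessarily connected. For a positive smooth function $f$ on $\Sigma$, put

$$
\operatorname{Ent}(f)=\int_\Sigma f\log f-\Big(\int_\Sigma f\Big)\log\int_\Sigma f,
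\qquad
I(f)=\int_\Sigma\frac{|\nabla f|^2}{f}.
$$

Our subject is the first main result of Pham's paper [P1], together with its higher-codimension form. These are Theorems 1.3 and 1.5 of the arXiv version. The results of [P1] on positive tensors and quermassintegrals are independent of them and are not treated here.

**Theorem P (Pham).** *Let $C_{n,1}=C_{n,2}=|\mathbb S^n|$, and let $C_{n,m}=(n+1)|\mathbb S^{n+m}|/|\mathbb S^{m-1}|$ for $m\ge3$. Then*

$$
\operatorname{Ent}(f)+(\log C_{n,m})\int_\Sigma f\le\frac{n+1}{2n^2}\,I(f).\tag{1}
$$

*For $m=1,2$, equality holds if and only if $f$ is constant and $\Sigma$ is a totally geodesic $n$-sphere.*

### Previous work

On $\mathbb S^n$ itself, the optimal coefficient of $I(f)$ is $1/(2n)$; see [Be]. Pham's proof of (1) adapts Brendle's proof of the isoperimetric inequality for minimal submanifolds [B1] by the Alexandrov–Bakelman–Pucci (ABP) method. In [P2], Pham extended the result to submanifolds with mean curvature vector of unit length in manifolds of nonnegative sectional curvature. In the present setting, that extension uses the same scheme and gives the same constants. These are the only proofs of Theorem P that I know of in the literature.

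Two sharp inequalities valid in all codimensions come close to (1), but their direct application gives too large a coefficient. Brendle's logarithmic Sobolev inequality [B2], used on the cone over $\Sigma$ with a Gaussian radial factor, gives $1/(2(n-1))$ for $n\ge2$. The $L^2$ Michael–Simon inequality of Case and Mengesha [CM], followed by Jensen's inequality, gives $1/(2(n-2))$ for $n\ge3$. None of these results is used below.

### What is new

Set

$$
M_k=\int_0^\infty s^ke^{-s^2/2}\,ds,
\qquad
\rho=\rho_n=\frac{M_n}{M_{n-1}}=\sqrt2\,\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)}.
$$

**Theorem 1.** *In every codimension, every positive smooth function $f$ on $\Sigma$ satisfies*

$$
\operatorname{Ent}(f)+(\log|\mathbb S^n|)\int_\Sigma f\le\frac1{2\rho^2}\,I(f).\tag{2}
$$

*Equality holds if and only if $f$ is constant and $\Sigma$ is a totally geodesic $n$-sphere.*

We check below that $1/(2\rho^2)<(n+1)/(2n^2)$, and that $C_{n,m}<|\mathbb S^n|$ for $m\ge3$. Thus Theorem 1 contains Theorem P. Its proof removes the following steps from Pham's argument.

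- Pham solves a specially normalized weighted Poisson equation and bounds the Laplacian of the solution by three successive pointwise inequalities. Here a first eigenfunction gives an exact identity, (7), which also takes care of disconnected $\Sigma$.
- Pham integrates over a shell $r\le|\xi|<1$, bounds the range of the radial variable, estimates the volumes of normal slices, and lets $r\to1$. This requires $m\ge2$, so $m=1$ needs a reduction or a different weight. Here there is one Gaussian integral, with no limit and no cases.
- Pham's equality analysis repeats the shell estimate with a localized defect. Here equality is read off from one chain of inequalities, (6).

We keep the contact-set argument of the ABP method [Ca, B1] and give it in full. The Gaussian weight is borrowed from [B2], and the splitting of the normal space along the position vector from [P1]. The link between logarithmic Sobolev inequalities and lowest eigenvalues goes back to Federbush [F] and Gross [G]. The new ingredient is inequality (3), obtained by bounding the whole normal integral by a tangent line to its logarithm.

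Besides elementary calculus and submanifold geometry, we use two textbook facts.

**(A) Area formula.** If a smooth map $\Phi$ from an $N$-manifold to $\mathbb R^N$ sends a Borel set $A$ onto $\mathbb R^N$, then $\int_{\mathbb R^N}w\le\int_A(w\circ\Phi)\,|\det D\Phi|$ for every continuous $w\ge0$.

**(B) First eigenfunction.** On a closed connected Riemannian manifold, let $V$ be smooth and let $\kappa>0$ be a constant. The lowest eigenvalue of $-\kappa\Delta+V$ is the minimum of $\int(\kappa|\nabla v|^2+Vv^2)$ subject to $\int v^2=1$. It has a smooth positive eigenfunction.

## 2. The proof

**Lemma 2.** *For $a\in\mathbb R$, let $J(a)=\int_{-a}^\infty(t+a)^ne^{-t^2/2}\,dt$. Then $J(a)\le M_ne^{na/\rho}$, with equality only for $a=0$.*

*Proof.* Let $Z(a)=\int_0^\infty s^{n-1}e^{as-s^2/2}\,ds$. The substitution $s=t+a$ in the integrals for $J$ and $J'$ gives

$$
J=e^{-a^2/2}Z',\qquad J'=ne^{-a^2/2}Z.
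$$

By Cauchy–Schwarz, $(Z')^2<ZZ''$, so $(\log J)'=nZ/Z'$ is strictly decreasing. Hence, for $a\ne0$, $\log J$ lies strictly below its tangent line at $0$, which is $\log M_n+na/\rho$. ∎

**Proposition 3.** *If $\Sigma$ is connected, then every smooth function $u$ on $\Sigma$ satisfies*

$$
|\mathbb S^n|\le\int_\Sigma\exp\Big(\frac{\Delta u}{\rho}-\frac{|\nabla u|^2}2\Big).\tag{3}
$$

*If equality holds, then $u$ is constant and $\Sigma$ is a totally geodesic $n$-sphere.*

*Proof.* Put $N=n+m+1$. Let $g$, $\mathrm{II}$ and $T^\perp\Sigma$ be the metric, second fundamental form and normal bundle of $\Sigma$ in $\mathbb R^N$. Since $\Sigma$ is minimal in the unit sphere, the position vector $x$ is a unit normal, and

$$
\langle\mathrm{II},x\rangle=-g,\qquad\operatorname{tr}\mathrm{II}=-nx.\tag{4}
$$

For $x\in\Sigma$ and $y\in T_x^\perp\Sigma$, define

$$
\Phi(x,y)=\nabla u(x)+y,\qquad Q(x,y)=\nabla^2u(x)-\langle\mathrm{II}(x),y\rangle,
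$$

and let $A=\{Q\ge0\}\subset T^\perp\Sigma$.

Given $\xi\in\mathbb R^N$, choose a minimum point $x$ of $u-\langle\xi,\cdot\rangle$ on $\Sigma$. The gradient vanishes there, so $\xi=\nabla u(x)+y$ with $y$ normal. The Hessian there is $Q(x,y)$, so $Q(x,y)\ge0$. Thus $\Phi(A)=\mathbb R^N$.

The differential of $\Phi$ is the identity along the fibres. Along $\Sigma$, its tangential component is $Q$. It is therefore block triangular, with determinant $\det Q$. By (4) and the arithmetic–geometric mean inequality,

$$
0\le\det Q\le\Big(\frac{\operatorname{tr}Q}n\Big)^n=\Big(\frac{\Delta u}n+\langle x,y\rangle\Big)_+^n\qquad\text{on }A.\tag{5}
$$

Apply (A) with $w(\xi)=e^{-|\xi|^2/2}$. In each fibre, write $y=tx+z$, where $z$ ranges over the $m$-dimensional space of normal vectors orthogonal to $x$. Then $|\Phi|^2=|\nabla u|^2+t^2+|z|^2$, and the $z$-integral contributes $(2\pi)^{m/2}$. Using (5) and then Lemma 2, we get

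$$
\begin{aligned}
(2\pi)^{N/2}
&\le\int_Ae^{-|\Phi|^2/2}\det Q\\
&\le(2\pi)^{m/2}\int_\Sigma e^{-|\nabla u|^2/2}\,J\Big(\frac{\Delta u}n\Big)\\
&\le(2\pi)^{m/2}M_n\int_\Sigma\exp\Big(\frac{\Delta u}\rho-\frac{|\nabla u|^2}2\Big).
\end{aligned}\tag{6}
$$

Polar coordinates in $\mathbb R^{n+1}$ give $(2\pi)^{(n+1)/2}=M_n|\mathbb S^n|$. This proves (3).

Suppose equality holds. The last step of (6) forces $\Delta u\equiv0$, so $u$ is constant. The middle step, by continuity, forces equality in the arithmetic–geometric mean inequality throughout the open set $\{Q>0\}$. Hence $Q$ is a multiple of $g$ on that set. For every sufficiently small normal vector $z\perp x$, the form

$$
Q(x,x+z)=g-\langle\mathrm{II},z\rangle
$$

is positive definite. So $\langle\mathrm{II},z\rangle$ is a multiple of $g$. It is traceless by (4), and hence zero. Therefore $\Sigma$ is totally geodesic in $\mathbb S^{n+m}$. Being closed and connected, it is a great $n$-sphere. ∎

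**Proof of Theorem 1.** Both sides of (2) are homogeneous of degree one, so assume $\int_\Sigma f=1$. Let $\lambda$ be the lowest eigenvalue of

$$
-\frac2{\rho^2}\Delta-\log f
$$

on $\Sigma$. It is the lowest eigenvalue on some component $\Sigma_0$, where by (B) it has a positive eigenfunction $\psi$. On $\Sigma_0$, the function $u=-\frac2\rho\log\psi$ satisfies

$$
\frac{\Delta u}\rho-\frac{|\nabla u|^2}2=-\frac2{\rho^2}\,\frac{\Delta\psi}\psi=\lambda+\log f.\tag{7}
$$

Proposition 3 therefore gives

$$
|\mathbb S^n|\le e^\lambda\int_{\Sigma_0}f\le e^\lambda.\tag{8}
$$

Taking $\sqrt f$ as a test function for $\lambda$, we conclude that

$$
\log|\mathbb S^n|\le\lambda\le\frac1{2\rho^2}I(f)-\int_\Sigma f\log f.
$$

This is (2).

If equality holds, both inequalities in (8) are equalities. The second gives $\Sigma=\Sigma_0$. The first, by Proposition 3, shows that $\Sigma$ is a totally geodesic $n$-sphere and that $u$ is constant. Then $f$ is constant by (7). Conversely, for a constant function on a totally geodesic $n$-sphere, both sides of (2) vanish. ∎

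**Proof of Theorem P.** It remains to compare constants. Integration by parts gives $M_{k+2}=(k+1)M_k$. By Cauchy–Schwarz,

$$
n^2M_{n-1}^2=M_{n+1}^2<M_nM_{n+2}=(n+1)M_n^2,
$$

so $1/(2\rho^2)<(n+1)/(2n^2)$. For $m\ge2$,

$$
\frac{|\mathbb S^{n+m}|}{|\mathbb S^n|\,|\mathbb S^{m-1}|}
=\int_0^{\pi/2}\sin^n\theta\,\cos^{m-1}\theta\,d\theta\le\frac1{n+1},
$$

with equality exactly when $m=2$. Thus $C_{n,m}\le|\mathbb S^n|$, and (2) implies (1).

Equality in (1) forces equality in (2), so $f$ is constant and $\Sigma$ is a totally geodesic $n$-sphere. For $m=1,2$, both sides of (1) vanish in that case. ∎

## 3. Two remarks

**The coefficient is close to optimal.** The example $\Sigma=\mathbb S^n$ shows that the coefficient of $I(f)$ in (2) cannot be smaller than $1/(2n)$. Ours satisfies

$$
\frac1{2n}<\frac1{2\rho_n^2}<\frac1{2n-1}.
$$

The first inequality follows from $M_n^2<M_{n-1}M_{n+1}=nM_{n-1}^2$. For the second, put $q_n=2\rho_n^2/(2n-1)$. Since $\rho_{n+2}=\frac{n+1}n\rho_n$,

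$$
\frac{q_{n+2}}{q_n}=1-\frac1{n^2(2n+3)}<1.
$$

Also $q_n\to1$, because $n^2/(n+1)<\rho_n^2<n$. Hence $q_n>1$. We do not decide whether (2) always holds with coefficient $1/(2n)$.

**Unit mean curvature.** The proof of inequality (2) uses the ambient sphere only through the fact that $H=\frac1n\operatorname{tr}\mathrm{II}$ has length one. Replace the unit normal $x$ by $-H$ in (5) and in the splitting $y=tx+z$. This proves (2) for every closed submanifold of Euclidean space with $|H|\equiv1$, and so improves the inequality of [P2] when the ambient manifold is Euclidean.
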